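# Trigonometric continuous-variable gates with an optimal, logarithmic number of qubit-qumode operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic potentials on hybrid qubit-qumode processors are built from trigonometric gates such as $e^{-it\cos(c\hat x)}$. The first constructions use $O(t^2/\epsilon)$ gates to reach error $\epsilon$. Quantum signal processing lowers this to a count that is linear in $t$ and nearly linear in $\log(1/\epsilon)$. We show that the optimal count is $\Theta(\log(t+\log(1/\epsilon)))$, which is exponentially smaller in both parameters. Our circuit is deterministic, has closed-form parameters that can all be kept bounded, and is accurate in operator norm without an energy cutoff. The matching lower bound allows cubic phase gates, unlimited Gaussian and qubit gates, arbitrary ancilla states, and post-selection. The construction extends to trigonometric polynomials of any self-adjoint operator and to non-unitary gates. As an application, we determine the optimal cost of a large-angle potential step of the lattice sine-Gordon model.

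## 1 Introduction

Processors that couple qubits to harmonic oscillators, or qumodes, can store a bosonic field without truncating it [1]. Their native interactions are polynomial in the quadratures, so a periodic potential has to be synthesized. Rainaldi et al. [2] showed how to build the gates $e^{-it\cos\hat A}$ and $e^{-it\sin\hat A}$ from ancilla qubits and controlled exponentials of $\hat A$, and applied them to the sine-Gordon model. A related construction appeared in Ref. [3], and the cosine gate has since been realized with trapped ions [4]. These circuits are product formulas. At first order, they need $O(t^2/\epsilon)$ gates for error $\epsilon$.

Quantum signal processing (QSP) [5,6] reduces the number of conditional displacements to

$$
\Theta\!\left(t+\frac{\log(1/\epsilon)}{\log\big(e+\log(1/\epsilon)/t\big)}\right). \tag{1.1}
$$

Hong and Huh [7] developed this approach for sinusoidal potentials. They proved its optimality within their circuit models and bounded the summed displacement from below. Yang et al. [8] obtained related bounds for polynomial phase gates. One can also estimate $c\hat x$ modulo $2\pi$ coherently and evaluate the cosine by reversible arithmetic, at a cost of $\mathrm{polylog}(t/\epsilon)$ gates.

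In this work, we determine the gate complexity of $e^{-it\cos(c\hat x)}$ over the universal gate set of Ref. [2]. For $t\ge1$ and $\epsilon\le1/2$, it is

$$
\Theta\big(\log(t+\log(1/\epsilon))\big). \tag{1.2}
$$

The upper bound counts every gate in the circuit. The lower bound counts only the non-Gaussian gates that act on qumodes. At fixed $t$, the error falls doubly exponentially with the circuit size.

The construction combines three known ideas:

- A mode driven around a loop in phase space can imprint a nonlinear potential on a second system. Khosla et al. proposed this for optomechanics [9].
- Conditional rotations extract the photon number one binary digit at a time [1,10].
- A bus mode supplies the phase corrections of a Fourier-transform circuit with linearly many operations, as shown by Brown et al. [11].

Our observation is that the loop gives the cosine gate exactly, for any $t$, while populating only $O(t+\log(1/\epsilon))$ Fock levels up to error $\epsilon$. Only the binary digits of this small number have to be processed. Binary-weighted controlled evolutions are also used to implement Fourier series [12], but there the coefficients must be loaded into a register. Here coherent states generate them.

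The lower bound rests on a differential equation satisfied by every circuit amplitude. Ref. [8] used constant-coefficient equations to exclude exact synthesis of polynomial phase gates by single-quadrature pulses. We obtain an equation of controlled order for arbitrary circuits by adapting a counting argument from the theory of holonomic functions [13,14].

From a hardware perspective, Eq. (1.2) requires either displacements of unequal sizes or squeezing. Without squeezing, our summed displacement has the order (1.1), in agreement with Ref. [7]. With squeezing, every gate parameter is bounded, so the running time is logarithmic as well.

Section 2 fixes the gate set and the error measure. Section 3 gives the construction, and section 4 proves its optimality. Section 5 treats the sine-Gordon model, and section 6 concludes.

## 2 Hybrid circuits and their cost

### 2.1 Notation and elementary gates

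A qumode has quadratures with $[\hat x,\hat p]=i$, number operator $\hat n$, and coherent states $|\alpha\rangle=D(\alpha)|0\rangle$. For a qubit, we write $\Pi=|1\rangle\langle1|$.

The gate set $\mathcal G$ of Ref. [2] consists of qubit rotations, CNOT, displacements, squeezers, beam splitters, the cubic phase gate $V(\gamma)=e^{i\gamma\hat x^3/3}$, and conditional displacements (CDs). As in that work, we also use phase-space rotations. We write CDs as $e^{i\Pi(u\hat x+v\hat p)}$, which differs from the $Z$-conditioned form by an ordinary displacement.

The conditional rotation $\mathrm{CR}(\theta)=e^{i\theta\Pi\hat n}$ is native to dispersively coupled systems [1]. It is also an exact product of $O(1)$ gates from $\mathcal G$ with bounded parameters. Indeed,

$$
e^{i\Pi\hat p}\,V(\gamma)\,e^{-i\Pi\hat p}\,V(-\gamma)=e^{i\gamma\Pi(\hat x^2+\hat x+1/3)} .
$$

One more CD and a qubit rotation leave $e^{i\gamma\Pi\hat x^2}$, and a phase-space rotation turns this into $e^{i\gamma\Pi\hat p^2}$. For $|\theta|\le\pi/2$, we then use the controlled version of the standard identity

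$$
e^{i\theta\hat n}=e^{-i\theta/2}\,e^{\frac i2\tan(\theta/2)\hat x^2}\,e^{\frac i2\sin\theta\,\hat p^2}\,e^{\frac i2\tan(\theta/2)\hat x^2}.
$$

Modulo $2\pi$, every angle is a sum of two such angles.

### 2.2 Implementation error

A circuit $U$ implements $F$ with error $\epsilon$ if

$$
\|U(\psi\otimes\xi)-F\psi\otimes\xi\|\le\epsilon\|\psi\|\quad\text{for all }\psi, \tag{2.1}
$$

where $\xi$ is the state with all ancillas in $|0\rangle$. No energy bound is imposed on $\psi$. Errors add under composition, and the ancillas can be reused without a reset.

For the lower bound, we assume only that

$$
\big\|\langle\eta|U|\xi\rangle-F\big\|\le\epsilon \tag{2.2}
$$

for some ancilla vectors $\xi,\eta$ of finite but arbitrary norm. This covers Eq. (2.1), non-Gaussian resource states, and post-selection with any nonzero probability.

It also covers discarded ancillas. Suppose the resulting channel $\mathcal E$ is within $\epsilon$ of the unitary $F$ in diamond norm. Fix a unit vector $\psi_0$ and put $|\eta\rangle=\langle F\psi_0|U|\psi_0,\xi\rangle$. Then $\langle\eta|U|\psi,\xi\rangle=\mathcal E(|\psi\rangle\langle\psi_0|)\,F\psi_0$, which is within $\epsilon\|\psi\|$ of $F\psi$.

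## 3 Exponentiation of trigonometric operators with ancilla qumodes

Let $\hat A$ be self-adjoint, and suppose that the controlled gates $e^{is\Pi\hat A}$ are available. For $\hat A=c\hat x$, each is one CD. We construct $e^{-iv(\hat A)}$ for

$$
v(a)=\sum_{k=1}^K t_k\cos(ka+\theta_k),\qquad t_k\ge0,\qquad t=\sum_k t_k .
$$

The sine and cosine gates have $K=1$.

### 3.1 Exponentiation using a geometric phase

Introduce $K$ ancilla qumodes and define

$$
\hat N=\sum_{k=1}^K k\,\hat n_k,\qquad G=e^{i\hat A\otimes\hat N}.
$$

With $\alpha_k=\sqrt{t_k/2}$ and $\zeta_k=-ie^{-i\theta_k}\alpha_k$, consider

$$
U_0=D(-\boldsymbol\zeta)\,G\,D(-\boldsymbol\alpha)\,G^\dagger\,D(\boldsymbol\zeta)\,G\,D(\boldsymbol\alpha). \tag{3.1}
$$

All factors commute with $\hat A$, so we may replace it by a spectral value $a$. The gate $G$ multiplies the coherent amplitude of mode $k$ by $w=e^{ika}$. Starting from the vacuum, this amplitude follows the closed path

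$$
0\to\alpha_k\to\alpha_kw\to\alpha_kw+\zeta_k\to\alpha_k+\zeta_k\bar w\to\zeta_k\bar w\to\zeta_k\to0. \tag{3.2}
$$

Since $D(\zeta)|\gamma\rangle=e^{i\,\mathrm{Im}(\zeta\bar\gamma)}|\gamma+\zeta\rangle$, only the second and third displacements produce a phase. Each contributes $\mathrm{Im}(\alpha_k\zeta_k\bar w)=-\tfrac12t_k\cos(ka+\theta_k)$. Therefore

$$
U_0\,|\psi\rangle|0\rangle=e^{-iv(\hat A)}|\psi\rangle|0\rangle \tag{3.3}
$$

holds exactly, for every $t$. It remains to approximate $G$.

### 3.2 Binary expansion of the photon number

Let $M=2^m$. We implement

$$
G_m=e^{i\hat A\otimes(\hat N\bmod M)}
$$

exactly, using qubits $j=0,\dots,m-1$ in the state $|0\rangle$ and one bus mode with quadratures $\hat x_b,\hat p_b$. Define a circuit $E$ in two stages.

1. To each qubit $j$, apply a Hadamard gate and then $e^{i\pi2^{-j}\Pi_j\hat x_b}$.
2. For $j=0,\dots,m-1$ in turn, apply $e^{i\pi2^{-j}\Pi_j\hat N}$, then $e^{-i\pi2^{-j}\Pi_j\hat x_b}$, then a Hadamard gate on qubit $j$, and then $e^{-i2^j\Pi_j\hat p_b}$.

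This takes $Km$ conditional rotations, $3m$ CDs and $2m$ Hadamard gates.

To find the action of $E$, fix an eigenvalue $N$ of $\hat N$, with binary digits $N_j$, and an initial bus position $y$. After the first stage, qubit $j$ is in the state $(|0\rangle+e^{i\pi y/2^j}|1\rangle)/\sqrt2$.

Assume that before round $j$ the earlier qubits hold $N_0,\dots,N_{j-1}$, and that the bus is at $y+(N\bmod2^j)$. The first two gates of the round change the relative phase of qubit $j$ to

$$
\exp\!\big(i\pi2^{-j}\,[\,y+N-y-(N\bmod2^j)\,]\big)=(-1)^{N_j}.
$$

The Hadamard gate produces $|N_j\rangle$, and the last gate moves the bus to $y+(N\bmod2^{j+1})$. This completes the induction.

The position $y$ has cancelled, so the qubits end in $|N\bmod M\rangle$ for any initial bus state. It follows that

$$
E^\dagger\Big(\prod_{j=0}^{m-1}e^{\pm i2^j\Pi_j\hat A}\Big)E \tag{3.4}
$$

acts as $G_m^{\pm1}$, and returns the qubits and the bus exactly to their initial states.

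### 3.3 Trigonometric continuous-variable gates

Let $U$ be the circuit (3.1) with each $G^{\pm1}$ replaced by Eq. (3.4). The operators $G$ and $G_m$ agree on the subspace $\hat N<M$.

Along the path (3.2), mode $k$ has mean photon number at most $2t_k$. The total photon number is therefore Poisson distributed with mean at most $2t$, for every $a$. The event $\hat N\ge M$ requires at least $M/K$ photons. For $M\ge2tK$, the Chernoff bound shows that the component of each ideal intermediate state with $\hat N\ge M$ has norm at most $\delta\|\psi\|$, where

$$
\delta=\left(\frac{2etK}{M}\right)^{M/2K}. \tag{3.5}
$$

Replace the three factors $G^{\pm1}$ one at a time, starting with the last one applied. Each replacement acts on an ideal intermediate state and changes the output by at most $2\delta\|\psi\|$. The total error is thus at most $6\delta$. Choose

$$
m=\Big\lceil\log_2\Big(K\max\{22\,t,\ \log_2(12/\epsilon)\}\Big)\Big\rceil . \tag{3.6}
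$$

Since $22>8e$, we have $\delta\le2^{-M/K}\le\epsilon/12$. We have proved the following.

**Theorem 1.** *For every self-adjoint $\hat A$ and $0<\epsilon\le1/2$, the circuit $U$ implements $e^{-iv(\hat A)}$ with error at most $\epsilon$, without measurements. With $m$ as in Eq. (3.6), it uses $m$ ancilla qubits, $K+1$ ancilla qumodes, $3m$ gates $e^{\pm i2^j\Pi_j\hat A}$, and $O(Km)$ further gates from $\mathcal G$.*

### 3.4 Example: Cosine gate of the position quadrature

For $\hat A=c\hat x$ and $K=1$, the circuit consists of $21m$ CDs, $6m$ conditional rotations, $12m$ Hadamard gates and four displacements. This is the upper bound in Eq. (1.2).

Only $3m$ of the CDs act on the data mode, and their strengths sum to $3(M-1)|c|$. The smallest $M\ge2t$ with $6\delta\le\epsilon$ has the order (1.1) [6, Lemma 59]. The summed displacement is then of the same order as for QSP.

**Bounded parameters.** Squeezing amplifies displacements [15]. Let $S$ be the fixed squeezer with $S^\dagger\hat xS=2\hat x$. Then

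$$
\prod_{j=0}^{m-1}e^{i2^jc\Pi_j\hat x}=S^{-m}\,\big(Se^{ic\Pi_{m-1}\hat x}\big)\cdots\big(Se^{ic\Pi_0\hat x}\big).
$$

The bus gates for qubit $j$ involve only $2^{-j}\hat x_b=S^j\hat x_bS^{-j}$ and $2^j\hat p_b=S^j\hat p_bS^{-j}$, so their squeezers telescope in the same way. Each displacement in Eq. (3.1) is a displacement of size at most one, conjugated by $O(m)$ fixed squeezers. Hence $O(m)$ gates suffice with all parameters bounded by $\max\{|c|,O(1)\}$. The accumulated squeezing factor is $O(M)$.

**Conditional displacements and qubit gates only.** The logarithmic number of CDs survives if we use only the primitives of the circuit in Ref. [2]. Let $P$ project onto $\hat n<M$, and store the range of $P$ in $m$ qubits in binary. On this register, $G$ is a product of $m$ CDs.

Replace each displacement $D$ in Eq. (3.1) by a unitary dilation of the contraction $PDP$, using one more qubit. For consecutive states $\varphi$ and $D\varphi$ on the path (3.2), Eq. (3.5) gives

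$$
\|PDP\varphi-PD\varphi\|\le\delta,\qquad\|(1-P)DP\varphi\|\le2\delta .
$$

The second quantity is the amplitude that flips the extra qubit. Each of the four dilations therefore adds an error of at most $3\delta$, and the total is at most $\epsilon$. This variant uses $3m$ CDs, $m+1$ qubits and no ancilla qumodes. The four dilations take $O(M^2)$ qubit gates.

### 3.5 Extension to non-unitary trigonometric gates

For $\tau\ge0$, take $K=1$ and $\alpha=\sqrt{\tau/2}$. The overlap of two coherent states gives

$$
\langle0|D(-\alpha)\,e^{i\theta\hat n}\,G\,D(\alpha)|0\rangle=\exp\!\Big[\tfrac\tau2\big(e^{i(\hat A+\theta)}-1\big)\Big].
$$

A second round with $G^\dagger$ and $-\theta$ yields the product

$$
F_\tau=e^{-\tau(1-\cos(\hat A+\theta))}. \tag{3.7}
$$

We replace $G$ by $G_m$, with $t=\tau$ in Eq. (3.6). We replace the vacuum projection by applying $E$ and post-selecting all qubits on $|0\rangle$, which projects onto $\hat n\equiv0\pmod M$. All mean photon numbers are at most $2\tau$. The two replacements therefore cost $2\delta$ and $\delta$ per round.

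The unnormalized output is within $\epsilon\|\psi\|$ of $F_\tau\psi\otimes\xi$, and the circuit has $O(\log(2+\tau+\log(1/\epsilon)))$ gates. For $\hat A=c\hat x$ we have $\|F_\tau\|=1$. No Kraus operator proportional to $F_\tau$ can then have a larger success probability. In comparison, each post-selected small step in Ref. [2] succeeds with probability close to $1/2$.

## 4 Optimality of the gate count

Consider a circuit $U$ on finitely many qubits and qumodes. It may contain any number of qubit unitaries and Gaussian unitaries, together with $q$ cubic phase gates and $h$ hybrid gates. A hybrid gate applies one of two Gaussian unitaries according to the state of one qubit, so CDs and conditional rotations are examples. All parameters are unrestricted. Set

$$
R=(q+2)\,2^{h+q+1}. \tag{4.1}
$$

### 4.1 A differential equation for circuit amplitudes

Call a vector *simple* if it is the product of a qubit vector and a pure Gaussian state. Let $u_s$ and $v_s$ be obtained from simple vectors by displacements that are linear in $s\in\mathbb R$.

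**Lemma 2.** *The function $g(s)=\langle u_s|U|v_s\rangle$ satisfies $\mathcal Lg=0$, as a distribution, for some nonzero operator*

$$
\mathcal L=\sum_{l+j\le R}c_{lj}\,s^l\partial_s^j .
$$

*Proof.* Expanding the hybrid gates gives $U=\sum_\sigma Q_\sigma\otimes B_\sigma$ with $2^h$ terms. Here $Q_\sigma$ acts on the qubits, and $B_\sigma$ is a product of Gaussian unitaries and $q$ cubic gates.

For $\lambda>0$, replace each cubic gate by

$$
V_\lambda(\gamma)=\frac1{2\pi}\int dy\,d\kappa\;e^{i\gamma y^3/3-\lambda y^2-\lambda\kappa^2-i\kappa y}\,e^{i\kappa\hat x}.
$$

This is multiplication by the convolution of $e^{i\gamma x^3/3-\lambda x^2}$ with a normalized Gaussian. It has norm at most one and tends strongly to $V(\gamma)$ as $\lambda\to0$. The regularized amplitude $g_\lambda$ thus converges to $g$ pointwise and boundedly.

For fixed $\boldsymbol\kappa\in\mathbb R^q$, each branch contains only Gaussian gates. After the displacements are commuted to one side, its qumode matrix element is an overlap of displaced Gaussian states, times a quadratic phase. It equals the exponential of a polynomial of degree at most two in $(\boldsymbol\kappa,s)$, and has modulus at most one. The integral over $\boldsymbol\kappa$ is therefore a convergent Gaussian integral. It gives

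$$
g_\lambda(s)=\sum_\sigma w_\sigma\int_{\mathbb R^q}e^{\Phi_\sigma(\mathbf y,s)}\,d\mathbf y,\qquad\deg\Phi_\sigma\le3,\qquad|e^{\Phi_\sigma}|\le C_\lambda e^{-\lambda|\mathbf y|^2},
$$

with constants $w_\sigma$.

Now consider the operators $s^l\partial_s^j\partial_{\mathbf y}^{\nu}$ with $l+j+|\nu|\le R$. There are $\binom{R+q+2}{q+2}$ of them. Each multiplies $e^{\Phi_\sigma}$ by a polynomial of degree at most $2R$ in $q+1$ variables. By Eq. (4.1),

$$
\binom{R+q+2}{q+2}=\frac{R+q+2}{q+2}\binom{R+q+1}{q+1}>2^{h+q+1}\binom{R+q+1}{q+1}\ge2^h\binom{2R+q+1}{q+1}.
$$

Hence a nonzero combination $\sum_\nu\mathcal L_\nu(s,\partial_s)\,\partial_{\mathbf y}^\nu$ annihilates all $2^h$ integrands.

Choose $\nu$ with $\mathcal L_\nu\ne0$ and $|\nu|$ minimal. Multiply the annihilation identity by $\mathbf y^\nu$ and integrate by parts in $\mathbf y$. Every other multi-index that occurs annihilates $\mathbf y^\nu$, so $\mathcal L_\nu g_\lambda=0$.

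Finally, normalize the coefficients of $\mathcal L_\nu$ to a unit vector, and let $\lambda\to0$ along a sequence for which they converge. The limit is a nonzero operator that annihilates $g$. ∎

### 4.2 Counting Fourier modes

Fix a smooth function $\chi\ge0$ supported in $[1,2]$ with $\int\chi=1$. Define the averages

$$
\mathsf M_{\omega,X}[g]=\frac1X\int\chi(s/X)\,e^{-i\omega s}g(s)\,ds .
$$

**Lemma 3.** *For $g$ as in Lemma 2, $\mathsf M_{\omega,X}[g]\to0$ as $X\to\infty$ for all but at most $R$ real numbers $\omega$.*

*Proof.* Write $\mathcal L=\sum_{l\le d}s^lP_l(\partial_s)$ with $P_d\ne0$. Test the equation $\mathcal Lg=0$ against $X^{-1}s^{-d}\chi(s/X)e^{-i\omega s}$. The terms with $l<d$ carry an extra factor $O(1/X)$. So do the terms in which a derivative falls on $\chi$. Since $g$ is bounded,

$$
P_d(i\omega)\,\mathsf M_{\omega,X}[g]=O(1/X).
$$

The polynomial $P_d$ has at most $R$ roots. ∎

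This restriction on frequencies extends to arbitrary ancilla states.

**Theorem 4.** *Let $F=\sum_{\mathbf k\in\mathbb Z^L}f_{\mathbf k}e^{ic\mathbf k\cdot\hat{\mathbf x}}$ act on $L$ data modes, with $c\neq0$ and $\sum|f_{\mathbf k}|<\infty$. If $U$ satisfies Eq. (2.2), then there is a set $\Omega\subset\mathbb Z^L$ such that*

$$
|\Omega|\le R,\qquad\sum_{\mathbf k\notin\Omega}|f_{\mathbf k}|^2\le\epsilon^2 .
$$

*Proof.* Choose $\mathbf e\in\mathbb R^L$ with rationally independent entries, so that the frequencies $\omega_{\mathbf k}=c\,\mathbf k\cdot\mathbf e$ are distinct. Let $T_s=e^{-is\mathbf e\cdot\hat{\mathbf p}}$ translate the data modes. The operators $\mathsf M_{\omega_{\mathbf k},X}[T_s^\dagger UT_s]$ are contractions on a separable space. By a diagonal argument, they converge weakly to operators $U_{\mathbf k}$ along one sequence $X\to\infty$. Put $\Omega=\{\mathbf k:U_{\mathbf k}\ne0\}$.

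Suppose that $\Omega$ has $R+1$ distinct elements. Take $u$ and $v$ to be products of qubit vectors and coherent states. Up to normalization, $\langle u|U_{\mathbf k}|v\rangle$ is an entire function of the amplitudes of $v$ and the conjugate amplitudes of $u$. For $\mathbf k\in\Omega$ it is not identically zero, because such vectors span a dense subspace. Some pair $u,v$ therefore makes all $R+1$ matrix elements nonzero. This contradicts Lemma 3, so $|\Omega|\le R$.

Now let $\Delta=F-\langle\eta|U|\xi\rangle$ and $F_{\mathbf k}=f_{\mathbf k}e^{ic\mathbf k\cdot\hat{\mathbf x}}$. We have $T_s^\dagger FT_s=\sum_{\mathbf k}e^{i\omega_{\mathbf k}s}F_{\mathbf k}$. For $\mathbf k\notin\Omega$, it follows that $\mathsf M_{\omega_{\mathbf k},X}[T_s^\dagger\Delta T_s]\to F_{\mathbf k}$ weakly along our sequence.

Fix a unit vector $\psi$ and a finite set $J$ disjoint from $\Omega$. Put

$$
z(s)=\sum_{\mathbf k\in J}e^{i\omega_{\mathbf k}s}F_{\mathbf k}\psi,\qquad\Sigma=\sum_{\mathbf k\in J}|f_{\mathbf k}|^2 .
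$$

Both $\mathsf M_{0,X}[\langle z(s)|T_s^\dagger\Delta T_s\psi\rangle]$ and $\mathsf M_{0,X}[\|z(s)\|^2]$ tend to $\Sigma$. Since $\|\Delta\|\le\epsilon$, the Cauchy–Schwarz inequality gives $\Sigma\le\epsilon\sqrt\Sigma$. As $J$ was arbitrary, the claim follows. ∎

### 4.3 Gate complexity of the cosine gate

For $F=e^{-it\cos(c\hat x)}$, the Jacobi–Anger expansion gives $f_k=(-i)^kJ_k(t)$. Let $t\ge1$ and $\epsilon\le1/2$.

We first bound $t$. Parseval's identity gives $\sum_k|f_k|^2=1$ and $\sum_kk^2|f_k|^2=t^2/2$. The indices $|k|\le0.9t$ therefore carry a weight of at least $0.38$. For these indices, consider

$$
J_k(t)=\frac1{2\pi}\int_0^{2\pi}e^{i(t\sin x-kx)}\,dx .
$$

Where $|\cos x|\ge0.95$, the first derivative of the phase is piecewise monotone and has modulus at least $0.05t$. Elsewhere, the second derivative has modulus at least $0.3t$. Van der Corput's lemma [16, Ch. VIII] gives $|J_k(t)|\le Ct^{-1/2}$ with an absolute constant $C$. Theorem 4 then implies $0.38-0.25\le RC^2/t$, so $t=O(R)$.

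We next bound $\epsilon$. For $k\ge1$, the function $J_k$ is positive and increasing on $(0,k]$ [17, §15.3]. The first two terms of its alternating power series give, for $k\ge t$,

$$
J_k(t)\ge J_k(1)\ge\frac{2^{-k}}{k!}\Big(1-\frac1{4(k+1)}\Big)\ge(4k)^{-k}. \tag{4.2}
$$

One of the integers from $\lceil t\rceil$ to $n=\lceil t\rceil+R$ lies outside $\Omega$. Hence $\epsilon\ge(4n)^{-n}$, with $n=O(R)$.

Together, these bounds give $t+\log(1/\epsilon)=O(R\log R)$. Eq. (4.1) and section 3.4 now yield our main result.

**Theorem 5.** *Let $c\ne0$, $t\ge1$ and $0<\epsilon\le1/2$, and put $\Lambda=t+\log(1/\epsilon)$. The gate $e^{-it\cos(c\hat x)}$ can be implemented with error $\epsilon$ by $O(\log\Lambda)$ gates from $\mathcal G$. Every circuit that approximates it in the sense of Eq. (2.2) has*

$$
h+q\ge(1-o(1))\log_2\Lambda\qquad\text{as }\Lambda\to\infty .
$$

The $3m$ CDs of the last variant in section 3.4 are thus within a factor $3+o(1)$ of the minimum. Moreover, $J_k(t)\ne0$ for all $k\ge t>0$. By Theorem 4, no finite circuit of this kind implements a nontrivial cosine gate exactly, even with post-selection.

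### 4.4 Precision dependence for a vacuum input

Theorem 4 uses inputs far from the origin of phase space. The dependence on $\epsilon$, however, is already necessary on the vacuum.

**Proposition 6.** *Fix $t\ge1$ and $c\ne0$. Let $\psi=\langle\eta|U|0,\xi\rangle$ with $\xi$ and $\eta$ simple. If $\psi$ is within $\epsilon$ of $\psi_*=e^{-it\cos(c\hat x)}|0\rangle$, then*

$$
h+q\ge(\tfrac12-o(1))\log_2\log(1/\epsilon)\qquad\text{as }\epsilon\to0 .
$$

*Proof.* Constants in this proof depend on $t$ and $c$. Define

$$
b(s)=e^{s^2/4}\langle0|e^{is\hat p}|\psi\rangle=\sum_n\langle n|\psi\rangle\,\frac{(s/\sqrt2)^n}{\sqrt{n!}},
$$

and define $b_*$ from $\psi_*$ in the same way. These functions are entire, and $|b(s)-b_*(s)|\le\epsilon e^{|s|^2/4}$ for complex $s$.

Conjugating the operator of Lemma 2 by $e^{s^2/4}$ preserves its total degree. Hence $\mathcal Lb=0$ for some $\mathcal L=\sum_{l+j\le R}c_{lj}s^l\partial_s^j$ with $\max|c_{lj}|=1$. A Gaussian integral gives

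$$
b_*(s)=\sum_kf_k\,e^{-c^2k^2/4}\,e^{icks/2},
$$

which has period $\ell=4\pi/|c|$. Cauchy's estimates applied to $b_*-b$ show that $|\mathcal Lb_*(s)|\le\epsilon e^{O(R^2)}$ for $0\le s\le(R+1)\ell$.

Fix $s\in[0,\ell]$. By periodicity, the polynomial $z\mapsto\sum_lz^l\sum_jc_{lj}b_*^{(j)}(s)$ takes the value $\mathcal Lb_*(s+n\ell)$ at $z=s+n\ell$. Lagrange interpolation at $n=0,\dots,R$ bounds each of its coefficients by $\epsilon e^{O(R^2)}$. Taking Fourier coefficients in $s$, we obtain

$$
|f_k|\,e^{-c^2k^2/4}\,\Big|\sum_jc_{lj}(ick/2)^j\Big|\le\epsilon e^{O(R^2)} .
$$

For $\lceil t\rceil\le k\le\lceil t\rceil+R$, the prefactor is at least $e^{-O(R^2)}$ by Eq. (4.2). A second interpolation, over these $k$, gives $1=\max|c_{lj}|\le\epsilon e^{O(R^2)}$. Thus $\log(1/\epsilon)=O(R^2)$, and Eq. (4.1) gives the claim. ∎

## 5 Quantum simulation of the sine-Gordon model

### 5.1 Discretized Hamiltonian

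On a periodic lattice of $L$ sites, with one qumode per site and mass parameter $\mu$, the Hamiltonian of Ref. [2] is $H=H_{\rm quad}+H_{\rm pot}$, where

$$
H_{\rm quad}=\frac12\sum_n\big[\pi_n^2+(\phi_{n+1}-\phi_n)^2\big],\qquad H_{\rm pot}=\frac{\mu^2}{\beta^2}\sum_n(1-\cos\beta\phi_n).
$$

Evolution under $H_{\rm quad}$ is Gaussian. Up to a phase, the potential step $e^{-i\Delta tH_{\rm pot}}$ is a product of $L$ cosine gates of angle $t=\mu^2\Delta t/\beta^2$. A kink background changes only their offsets $\theta$. The imaginary-time step is a product of operators (3.7).

Theorem 1, with error $\epsilon/L$ per site, implements the potential step with $O(L\log(t+\log(L/\epsilon)))$ gates. Conversely, the Fourier coefficients of the step have modulus $\prod_n|J_{k_n}(t)|$. Landau's bound [18] gives $|J_k(t)|\le t^{-1/3}$ for all integers $k$. For $\epsilon\le1/2$, Theorem 4 therefore requires $3/4\le R\,t^{-2L/3}$. This proves the following.

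**Corollary 7.** *For $\epsilon\le1/2$ and $t\ge\max\{2,\log(L/\epsilon)\}$, the optimal gate count of the potential step is $\Theta(L\log t)$, as $L\log t\to\infty$.*

The lower bound allows ancillas and Gaussian gates to be shared among all sites. QSP uses $\Theta(Lt)$ gates in the same regime.

### 5.2 Time evolution

Large angles arise in the semiclassical limit $\beta\to0$. Over a time $T$, the angles at one site add up to at least $\mu^2T/\beta^2$. A product formula compiled by QSP thus uses $\Omega(\beta^{-2})$ gates for any step size. We show that Theorem 1 reduces this to an arbitrarily small power of $1/\beta$. The splitting estimate is of a standard type [19,20], and we include its proof.

Let $z$ range over the operators $\beta\pi_n$ and $\beta(\phi_{n+1}-\phi_n)$. For a Schwartz function $\psi$, let $\|\psi\|_d$ be the largest value of $\|z_1\cdots z_j\psi\|$ with $0\le j\le d$. These norms stay bounded as $\beta\to0$ for coherent states centered on classical fields and momenta of size $O(1/\beta)$, such as kinks.

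**Proposition 8.** *Fix $L,\mu,T,C_0$ and an even integer $p\ge2$. For $0<\beta\le1$ and $0<\epsilon\le1/2$, there is a circuit with*

$$
O\big((\beta^2\epsilon)^{-1/p}\log(2/\beta\epsilon)\big)
$$

*gates that approximates $e^{-iHT}\psi$ within $\epsilon$ whenever $\|\psi\|_{p+2}\le C_0$.*

*Proof.* Consider polynomials in the $z$ and $e^{\pm i\beta\phi_n}$ with coefficients bounded uniformly in $\beta$, and count degrees in $z$. We have

$$
[\beta\pi_n,e^{\pm i\beta\phi_n}]=\pm\beta^2e^{\pm i\beta\phi_n},\qquad i[H_{\rm pot},\beta\pi_n]=-\mu^2\sin\beta\phi_n,
$$

$$
i[H_{\rm quad},e^{\pm i\beta\phi_n}]=\pm\tfrac i2\{\beta\pi_n,e^{\pm i\beta\phi_n}\}.
$$

Also, $i[H_{\rm quad},z]$ is a fixed linear combination of the $z$.

By the first relation, a polynomial of degree $d$ maps $\psi$ to a vector of norm $O(\|\psi\|_d)$. Commuting a product of $d$ factors $z$ with $H_{\rm quad}$ or $H_{\rm pot}$ gives a polynomial of degree at most $d$. Duhamel's formula and Grönwall's inequality then show that evolution for a time $s$ under $H_{\rm quad}$, $H_{\rm pot}$ or $H$ increases $\|\cdot\|_d$ by at most a factor $e^{O(|s|)}$.

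Let $\mathcal S(s)$ be the Suzuki formula of order $p$, and write $\mathcal S'(s)=-i\mathcal S(s)\mathcal H(s)$. Then

$$
\|(\mathcal S(\Delta t)-e^{-iH\Delta t})\psi\|\le\int_0^{\Delta t}\|(\mathcal H(s)-H)\,e^{-iH(\Delta t-s)}\psi\|\,ds .
$$

The operator $\mathcal H(s)$ is a sum of conjugates of $H_{\rm quad}$ and $H_{\rm pot}$. Expand the conjugations by Taylor's formula, from the innermost outwards, as in Ref. [20]. The order conditions cancel all terms of $\mathcal H(s)-H$ below order $s^p$. The remainder is an integral, of total weight $O(s^p)$, of $p$-fold nested commutators conjugated by products of the two evolutions.

By the relations above, each nested commutator is $\beta^{-2}$ times a polynomial of degree at most $p+2$. The error per step is therefore $O(\beta^{-2}\Delta t^{p+1}\|\psi\|_{p+2})$. Summing along the exact evolution shows that $r=O((\beta^2\epsilon)^{-1/p})$ steps give error $\epsilon/2$. Each of the $O(r)$ cosine gates has angle $O(\beta^{-2})$. By Theorem 1, it can be implemented with a sufficiently small error of order $\epsilon/r$ using $O(\log(2/\beta\epsilon))$ gates. ∎

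## 6 Conclusions and outlook

The cosine gate has gate complexity $\Theta(\log(t+\log(1/\epsilon)))$ on a hybrid qubit-qumode processor. The construction replaces a long approximating sequence by an exact geometric phase and a short binary expansion of the photon number. The lower bound follows because a circuit can carry only exponentially many Fourier modes in its number of non-Gaussian gates.

The advantage is asymptotic, and QSP remains shorter for small angles at moderate precision. The bounded-parameter circuit uses squeezing by a factor of order $t+\log(1/\epsilon)$, and we have not analyzed its sensitivity to noise. The lower bound in $t$ concerns the error over all inputs, and our circuit model does not include homodyne feed-forward.

Two questions remain open. One is the leading constant in the number of hybrid gates, which lies between one and three. The other is whether the total count (1.2) can be reached with conditional displacements and qubit gates alone.
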